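\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypo}{Hypothesis (H)}
\newtheorem*{kam}{KAM theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Averaging without ergodicity]{An averaging principle without ergodicity for generic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian flow, whose phase space is foliated by energy levels, is perturbed by a drift of order $\eps$ and a noise of order $\sqrt\eps$. Averaging over the leaves is classically justified by ergodicity, which KAM theory rules out on open sets of Hamiltonians. We prove that, with at least three degrees of freedom, KAM tori are generically no obstruction. For a $C^\infty$-generic Hamiltonian, the error of microcanonical averaging as $\eps\to0$ is bounded by a power of the volume of the points which are neither on KAM tori nor hyperbolic. For an open and dense set of Hamiltonians near a nondegenerate integrable one, the error is $O(\Delta^{1/6})$, where $\Delta$ is the distance between the two. This fails for the integrable system itself, and it fails in two degrees of freedom. The main step is a version of Poincar\'e's nonintegrability theorem for first integrals of Sobolev class.
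\end{abstract}

\maketitle

\section{Introduction and set-up}\label{sec1}

An averaging principle replaces a fast motion by its invariant measure, so as to obtain a closed equation for the quantities which the fast motion conserves. The replacement is normally justified by ergodicity on the level sets of those quantities. This is the hypothesis of Anosov's theorem \cite{Anosov}, of the theorem of Gonzales-Gargate and Ruffino \cite{GR} on diffusions along the compact leaves of a foliation, and of its extensions to L\'evy noise and unbounded leaves \cite{HR,CHR}. General accounts are given by Freidlin and Wentzell \cite{FW} and Freidlin \cite{Freidlin}.

The problem treated here concerns the oldest example, in which the leaves are the energy levels of a Hamiltonian system with $n$ degrees of freedom. For $n\ge2$ the ergodic hypothesis fails on open sets of smooth Hamiltonians, because of KAM tori; see Markus and Meyer \cite{MM}. The explicit averaging theorems known to us avoid the difficulty in one of two ways. Some assume complete integrability and take the $n$ actions as slow variables, as in Li \cite{Li}, Kuksin \cite{Kuksin} and \cite[Chapter 9]{FW}. Others restore ergodicity with a leafwise noise much stronger than the perturbation, as in Freidlin and Weber \cite{FWe}. The Dirichlet form approach of Barret and von Renesse \cite{BvR} also starts from a given list of conserved quantities. This leaves open which averaging principle governs a typical system with KAM tori.

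We show that for $n\geq3$ it is the one predicted by the ergodic hypothesis, up to an error to which the tori do not contribute. For a $C^\infty$-generic Hamiltonian, the error in replacing time averages by microcanonical averages is controlled by the volume of the set where the motion is neither quasi-periodic nor hyperbolic. Close to a nondegenerate integrable Hamiltonian $H_0$ this volume is small, and the error is $O(\|H-H_0\|^{1/6})$ for an open and dense set of $H$. Consequently two limits do not commute. If $H\to H_0$ first and the noise vanishes afterwards, all $n$ actions are slow. In the opposite order, the energy alone is slow and follows a one-dimensional diffusion, although invariant tori fill nearly all of the phase space.

The proof uses the fact that a small noise detects only those first integrals which have a square integrable gradient. This principle is due to Berestycki, Hamel and Nadirashvili \cite{BHN} and Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}. For time averages, see Sznitman and Widmayer \cite{SW}, who also give a nonergodic flow without such integrals, built from a Liouville frequency. Our Lemma~\ref{lem:time} is a quantitative leafwise form of the principle.

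The new point is Theorem~\ref{thm:integrals}: generically, the leafwise gradient of every such integral vanishes almost everywhere on the KAM tori. Its ancestors are Poincar\'e's theorem on analytic integrals and Fermi's attempt \cite{Fermi,BFGG} to deduce quasi-ergodicity from the absence of smooth invariant hypersurfaces. Three ingredients of its proof are borrowed: Arnold's chains of whiskered tori \cite{Arnold}, the removal of flat remainders from normal forms as in Douady \cite{Douady}, and a semicontinuity argument as in Pugh \cite{Pugh}. The theorems on generic Arnold diffusion \cite{KZ,CX}, and the orbits accumulating on KAM tori of Guardia and Kaloshin \cite{GK}, do not suffice for our purpose. They produce individual orbits, and a Sobolev function has no values along an individual orbit. We work with traces on hypersurfaces instead.

Three limitations should be stated at once. We do not prove that the error is zero for a fixed generic Hamiltonian. We obtain no rate in $\eps$. Genericity is meant among all smooth Hamiltonians, not among potentials.

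\medskip
\textit{The set-up.} Let $M$ be a symplectic manifold of dimension $2n$, with Liouville measure $m$ and an auxiliary Riemannian metric. The space $C^\infty(M)$ carries the topology of uniform convergence of all derivatives on compact sets, which comes from a complete metric. Let $\bar U$ be a compact connected component of $H^{-1}([a,b])$ containing no critical point of $H\in C^\infty(M)$. We call its interior $U$ a \emph{shell}. It is foliated by the compact connected leaves $L_E=U\cap H^{-1}(E)$, which are invariant under the flow $\phi_t$ of the Hamiltonian vector field $X_H$. Every Hamiltonian close to $H$ has a shell over the same interval, which is the image of $U$ by a leaf preserving diffeomorphism close to the identity.

Given smooth vector fields $K,X_1,\dots,X_d$ and a standard Brownian motion $B$ in $\R^d$, the perturbed system is
\begin{equation}\label{eq:sde}
dy^\eps_t=X_H(y^\eps_t)\,dt+\eps K(y^\eps_t)\,dt+\sqrt\eps\sum_{k=1}^d X_k(y^\eps_t)\circ dB^k_t .
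\end{equation}
The rescaled process $y^\eps_{t/\eps}$ has generator $\eps^{-1}X_H+\cL$, where $\cL=K+\frac12\sum X_k^2$. The initial point lies in $U$, is independent of $B$, and has a density bounded by a constant $A$. Fixed initial points are discussed in Remark~\ref{rem:point}. We write $\tau^\eps$ for the exit time from $U$. If the $X_k$ are tangent to the leaves, \eqref{eq:sde} is the system of \cite{GR} with the leafwise diffusion as weak as the transversal drift. The Langevin equation with small friction is also of this form.

Section~\ref{sec2} is deterministic and deals with first integrals. Section~\ref{sec3} turns this information into estimates of time averages. Section~\ref{sec4} contains the main result, Theorem~\ref{thm:main}, followed by an example on equipartition of energy and the case $n=2$.

\section{Preliminary results}\label{sec2}

In this section $n\ge3$.

\medskip
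\textit{Sobolev integrals.} Let $D\subset M$ be open and relatively compact. A \emph{Sobolev integral} of $H$ on $D$ is a function $f\in L^2(D)$ such that, in the sense of distributions,
\[
X_Hf=0\qquad\text{and}\qquad df\wedge dH:=d(f\,dH)\in L^2(D).
\]
Its norm is $(\|f\|^2+\|df\wedge dH\|^2)^{1/2}$. Norms without subscript are $L^2$ norms. In a chart where $E=H$ is one coordinate and $x$ is another, $(df\wedge dH)(\partial_x,\partial_E)=\partial_xf$. By Fubini's theorem, the restriction of $f$ to almost every level of $H$ is therefore of class $W^{1,2}_{\rm loc}$ and invariant under the flow.

The defining equations pass to weak limits. Thus, if $H_j\to H$ and $f_j$ are Sobolev integrals of $H_j$ with bounded norms, there is a Sobolev integral $f$ of $H$ such that, along a subsequence,
\begin{equation}\label{eq:weak}
f_j\rightharpoonup f,\qquad df_j\wedge dH_j\rightharpoonup df\wedge dH\qquad\text{weakly in }L^2(D).
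\end{equation}

\medskip
\textit{The coordinate system.} Let $(I,\theta)\in V\times\T^n$ be action-angle variables, with $V\subset\R^n$ open and $\T=\R/2\pi\Z$. For a smooth function $N(I)$ put $\omega=\nabla N$. We call $N$ \emph{nondegenerate} at $I$ if $\omega(I)\ne0$ and the Hessian $N''(I)$ is a nondegenerate form on $\omega(I)^\perp$. This is the isoenergetic condition.

Suppose that it holds on $V$. For independent $k^1,\dots,k^s\in\Z^n$,
\begin{equation}\label{eq:res}
\{I: k^1\cdot\omega(I)=\dots=k^s\cdot\omega(I)=0\}\ \text{ is a submanifold of codimension }s,
\end{equation}
because the vectors $N''k^i$ are independent on this set. In particular almost every torus is nonresonant, and the Sobolev integrals of $N$ do not depend on $\theta$.

A \emph{KAM block} of $H$ is a set $\Phi(\mathcal C\times\T^n)$, where $\Phi:V\times\T^n\to M$ is a smooth symplectic embedding, $\mathcal C\subset V$ is compact, and
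\[
H\circ\Phi(I,\theta)=N(I)\qquad\text{for }(I,\theta)\in\mathcal C\times\T^n,
\]
with $N$ smooth on $V$ and nondegenerate on $\mathcal C$. We denote by $\cK(H)$ a countable union of KAM blocks which contains every block up to a null set.

We shall use coordinates adapted to a family of resonances. Let $N$ be nondegenerate at $I_*$, take $k,l\in\Z^n$ with $l\cdot\omega(I_*)\neq0$, and put
\[
\rho=\frac{k\cdot\omega}{l\cdot\omega},\qquad v=k-\rho(I_*)\,l\in\omega(I_*)^\perp .
\]
Then $\nabla\rho=N''v/(l\cdot\omega)$ at $I_*$. Suppose that $v\cdot N''(I_*)v\ne0$. On the closure of a sufficiently small ball $V$ around $I_*$, the function $N$ is nondegenerate, there are coordinates
\[
(E,r,z)=(N(I),\rho(I),z(I)),\qquad z\in\R^{n-2},
\]
and $(k-rl)\cdot N''(I)(k-rl)\neq0$ for all $I\in V$ and $r\in\rho(V)$. We call this an \emph{adapted chart}.

As $k$ varies, the directions of $v$ are dense in $\omega(I_*)^\perp$, which has dimension at least two. Hence there are two adapted charts with independent vectors $v$. The kernels of their forms $d\rho$ on $\omega^\perp$ are different hyperplanes. So, near $I_*$,
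\begin{equation}\label{eq:span}
\text{the fields $\partial_{z_i}$ of the two charts together span }\ker dN .
\end{equation}

The next lemma is the heart of the paper. It says that an arbitrarily small perturbation forces Sobolev integrals to be constant along a resonance.

\begin{lemma}\label{lem:resonance}
In an adapted chart $V$, let $r\in\rho(V)$ be rational and $\Gamma=\{\rho=r\}$. Let $V'\Subset V$ be open, and let $W\subset V$ be an open neighborhood of $\Gamma\cap\overline{V'}$. There are $P_j\in C_c^\infty(W\times\T^n)$, tending to zero with all derivatives, with the following property. If $f_j$ are Sobolev integrals of $N+P_j$ on $W\times\T^n$ with bounded norms and $f_j\rightharpoonup f$, then for almost every $E$ the trace $z\mapsto f(E,r,z)$ of $f$ on $\Gamma\cap V'$ is locally constant.
\end{lemma}

\begin{proof}
\emph{Step 1: the perturbation.} After a symplectic change of variables induced by a matrix in $GL(n,\Z)$, we may write $I=(p,J)$ and $\theta=(q,\varphi)$, with $p\in\R$ and $\partial_p$ parallel to $k-rl$. Then $\Gamma=\{\partial_pN=0\}$, and $\partial_p^2N\ne0$ on the convex set $V$. Changing the sign of the Hamiltonians if necessary, assume $\partial_p^2N>0$.

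Thus $\Gamma$ is a graph $p=p_0(J)$, and we identify it with its projection to the $J$ space. Put $h(J)=N(p_0(J),J)$, so that $\nabla h=\partial_JN$ on $\Gamma$. The functions $h$ and $z|_\Gamma$ are coordinates for $J$.

Choose an open subset $\Gamma_1\Subset\Gamma\cap W$ of $\Gamma$ containing $\Gamma\cap\overline{V'}$, and $\chi\in C_c^\infty(W)$ equal to $1$ near $\overline{\Gamma_1}$. For $\mu=1/j$, with $j$ large, let
\[
H_\mu=N+\mu\chi(I)(\cos q-1).
\]
All orbits used below stay within $O(\sqrt\mu)$ of $\Gamma_1\times\T^n$, where $\chi=1$. There $J$ is conserved by $H_\mu$, and $(p,q)$ moves as a pendulum with energy
\[
G=H_\mu-h(J)=N(p,J)-N(p_0(J),J)+\mu(\cos q-1).
\]
The pendulum has a saddle at $(p_0(J),0)$ and separatrix $G=0$.

Consider the section
\[
S=\{q=\pi,\ p>p_0(J),\ J\in\Gamma_1,\ |G|<\mu/4\},
\]
with coordinates $(E,J,\varphi)$, where $E=H_\mu$. Extend these functions to be constant along the flow of $H_\mu$, and let $t$ be the time elapsed since crossing $S$. For a small $t_0>0$ this gives coordinates on a flow box $|t|<2t_0$, in which the symplectic form is $dE\wedge dt+dJ\wedge d\varphi$. In these coordinates define
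\[
N+P_j=H_\mu+\nu\,\sigma(t)\chi_1(E,J)\sum_{i=1}^{n-1}\cos\varphi_i .
\]
Here $\sigma\in C_c^\infty(0,t_0)$ has integral one. The cutoff $\chi_1$ has compact support in $\{J\in\Gamma_1,\ |G|<\mu/4\}$ and equals $1$ near the set $\{J\in\Gamma\cap\overline{V'},\ G=0\}$. We take $\nu>0$ so small that the last term has $C^j$ norm at most $1/j$ in the variables $(I,\theta)$, and that orbits entering the box near this set remain in the interior of $\{\chi_1=1\}$. Then $P_j\to0$ with all derivatives.

Along these orbits $\dot t=1$, $\dot\varphi=0$ and $\dot J_i=\nu\sigma(t)\sin\varphi_i$. On each energy level, the passage from $t=0$ to $t=t_0$ is therefore
\begin{equation}\label{eq:kick}
(J,\varphi)\longmapsto(J',\varphi),\qquad J'_i=J_i+\nu\sin\varphi_i .
\end{equation}

\emph{Step 2: the traces on the separatrix do not depend on $\varphi$.} Fix $j$. Fix a level $E$ on which $f_j$ is invariant and of class $W^{1,2}_{\rm loc}$, and such that $\nabla h$ is nonresonant at almost every point of $\{h=E\}$. By \eqref{eq:res} with $s=2$, almost every $E$ qualifies. We work near a point $J_0\in\Gamma\cap V'$ with $h(J_0)=E$, and use $(G,z)=(E-h(J),z)$ as coordinates for $J$.

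By invariance, $f_j$ induces $W^{1,2}$ functions $F(J,\varphi)$ and $F'(J,\varphi)$ on the sections $t=0$ and $t=t_0$. For small $G>0$, an orbit leaving the second section follows the flow of $H_\mu$ past the saddle and returns to the first. Hence
\[
F'(J,\varphi)=F(J,\varphi+\Theta(J)),\qquad \Theta(J)=\int_0^{\tau(J)}\partial_JN(p(s),J)\,ds,
\]
where $\tau(J)$ is the period of the pendulum. Let $G\downarrow0$ with $z$ fixed. Then $\tau\to\infty$, while the time spent outside any given neighborhood of the saddle stays bounded. Thus $\Theta/\tau$ converges to the value of $\nabla h$ at $(0,z)$.

The Fourier coefficients in $\varphi$ satisfy $F'_\lambda=e^{i\lambda\cdot\Theta}F_\lambda$ for $G>0$ and $\lambda\in\Z^{n-1}$. For almost every $z$ they are all continuous in $G$, and their values at $G=0$ are the coefficients of the traces. If $\lambda\ne0$, then for almost every $z$ the phase $\lambda\cdot\Theta$ is continuous and unbounded as $G\downarrow0$, so $e^{i\lambda\cdot\Theta}$ has no limit. This forces $F_\lambda(0,z)=F'_\lambda(0,z)=0$. For $\lambda=0$ we get $F_0(0,z)=F'_0(0,z)$. Therefore $F$ and $F'$ have the same trace on $\{G=0\}$, and it is a function $w(z)$ of $z$ alone.

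\emph{Step 3: $w$ is locally constant.} By \eqref{eq:kick}, $F(J,\varphi)=F'(J',\varphi)$. Near $(J_0,0)$ the map $(J,\varphi)\mapsto(J,J')$ is a diffeomorphism, so we may regard $F$ as a $W^{1,2}$ function of $(G,z,G',z')$. By Step 2, its trace on $\{G=0\}$ is $w(z)$ and its trace on $\{G'=0\}$ is $w(z')$.

Fix a typical pair $(z,z')$, and write $F(G,G')$ for the resulting $W^{1,2}$ function of two variables. For small $s$ and almost every $(G,G')\in[s,2s]^2$,
\[
|w(z)-w(z')|\le\int_0^{2s}|\partial_1F(u,G')|\,du+\int_0^{2s}|\partial_2F(G,u)|\,du .
\]
Squaring, applying the Cauchy--Schwarz inequality and averaging over $[s,2s]^2$, we obtain
\[
|w(z)-w(z')|^2\le4\int_{[0,2s]^2}|\nabla F|^2 .
\]
The right side tends to zero with $s$. Thus $w(z)=w(z')$ for almost all $z,z'$ near $z(J_0)$. From now on we write $w_j(E,z)$ for this locally constant function of $z$.

\emph{Step 4: the limit $j\to\infty$.} Fix a point of $\Gamma\cap V'$. For $I$ near it and $1<q<2$, use the coordinates
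\[
E=H_\mu,\qquad x=p-p_0(J),\qquad z=z(p_0(J),J),\qquad q,\qquad\varphi,
\]
where $\varphi$ is again the original angle. These charts are defined on a box independent of $\mu$ and converge smoothly as $\mu\to0$. Let $\hat f_j$ and $\hat f$ be the expressions of $f_j$ and $f$ in the respective charts. Then $\hat f_j\rightharpoonup\hat f$, and $\partial_x\hat f_j$ is bounded in $L^2$, since $N+P_j=H_\mu$ in this region.

The upper separatrix is a graph $x=x_j(E,z,q)$ with $x_j=O(\sqrt\mu)$. Flowing back from $S$, we see that the trace of $\hat f_j$ on it is $w_j(E,z)$. Let $\zeta(E,z)$ be a test function. By Step 3, $\int w_j\,\partial_{z_i}\zeta\,dz=0$ for almost every $E$. For fixed small $\eta$ and large $j$, it follows that
\[
\Bigl|\frac1{2\eta}\int_{|x|<\eta}\hat f_j\,\partial_{z_i}\zeta\Bigr|
\le C\int_{|x|<\eta}|\partial_x\hat f_j|\le C'\sqrt\eta ,
\]
where the integrals are in all the variables. Let $j\to\infty$ and then $\eta\to0$. Since $f$ does not depend on the angles, we get $\int f(E,r,z)\,\partial_{z_i}\zeta\,dE\,dz=0$. This proves the lemma.
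\end{proof}

\medskip
\textit{The generic set.} For a square integrable bivector field $\xi$ on $D$, define
\[
s_D(H,\xi)=\sup\Bigl\{\int_D(df\wedge dH)(\xi)\,dm\Bigr\},
\]
the supremum being over the Sobolev integrals of $H$ on $D$ of norm at most one. Let $\cZ_D$ be the set of pairs $(H,\xi)$ such that $s_D(H_j,\xi)\to0$ for some sequence $H_j\to H$. Since
\begin{equation}\label{eq:lip}
|s_D(H,\xi)-s_D(H,\xi')|\le\|\xi-\xi'\|,
\end{equation}
a diagonal argument shows that $\cZ_D$ is closed in $C^\infty(M)\times L^2$. Fix a countable base of relatively compact open subsets of $M$, and let $\mathcal D$ be the family of their finite unions.

\begin{lemma}\label{lem:baire}
There is a residual set $\cR\subset C^\infty(M)$ such that $s_D(H,\xi)=0$ whenever $H\in\cR$, $D\in\mathcal D$ and $(H,\xi)\in\cZ_D$.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $s_D(\cdot,\xi)$ is upper semicontinuous, so its points of continuity form a residual set. Let $\cR$ be the intersection of these sets over $D\in\mathcal D$ and a countable dense set of $\xi$. By \eqref{eq:lip}, each $H\in\cR$ is a point of continuity for every $\xi$. The claim follows from the definition of $\cZ_D$.
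\end{proof}

Let $V$ be an adapted chart for $N$, and let $\Phi$ be a symplectic embedding of a neighborhood of $\bar V\times\T^n$ into $D$. Let $Y$ be one of the fields $\partial_{z_i},\partial_{\theta_i}$, and let $\psi\in L^2(V\times\T^n)$. Define the bivector field $\xi_{\psi,Y}$ by requiring, for all two-forms $\beta$,
\[
\int_D\beta(\xi_{\psi,Y})\,dm=\int\psi\;(\Phi^*\beta)(Y,\partial_E)\,dE\,dr\,dz\,d\theta .
\]

\begin{lemma}\label{lem:integrable}
Suppose that $H\circ\Phi=N$ on $V_0\times\T^n$, with $V_0\subset V$ open. If $\psi$ vanishes outside $V_0\times\T^n$, then $(H,\xi_{\psi,Y})\in\cZ_D$.
\end{lemma}

\begin{proof}
For a Sobolev integral $f$ of $H$, the pairing of $df\wedge dH$ with $\xi_{\psi,Y}$ is $\int\psi\,Yf$. It vanishes if $Y=\partial_{\theta_i}$, so let $Y=\partial_{z_i}$. As $\cZ_D$ is closed, we may assume that $\psi\in C_c^\infty(V'\times\T^n)$ with $V'\Subset V_0$.

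Take a finite set of rational numbers which is $\eta$-dense in $\rho(V)$. Their resonant hypersurfaces are disjoint. We can therefore apply Lemma~\ref{lem:resonance} to all of them with disjoint neighborhoods $W\subset V_0$. Adding the perturbations to $H$ gives a sequence $H_j\to H$. By \eqref{eq:weak}, there is a Sobolev integral $f$ of $H$, of norm at most one, which satisfies the conclusion of Lemma~\ref{lem:resonance} on each of these hypersurfaces and
\[
\limsup_{j}s_D(H_j,\xi_{\psi,Y})=-\int f\,\partial_{z_i}\psi .
\]
Let $\bar r$ be the chosen rational number nearest to $r$. If $\eta$ is small, $f(E,\bar r,\cdot)$ is locally constant near the support of $\psi(E,r,\cdot,\theta)$. Hence
\[
\Bigl|\int f\,\partial_{z_i}\psi\Bigr|
=\Bigl|\int\bigl(f(E,r,z)-f(E,\bar r,z)\bigr)\partial_{z_i}\psi\Bigr|
\le C\eta\,\|\partial_rf\|_{L^2(V'\times\T^n)}\le C'\eta ,
\]
with $C'$ independent of $\eta$. Letting $\eta\to0$ and taking a diagonal sequence finishes the proof.
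\end{proof}

\begin{theorem}\label{thm:integrals}
Let $n\geq3$ and $H\in\cR$. Every Sobolev integral $f$ of $H$ on a relatively compact open set $O$ satisfies $df\wedge dH=0$ almost everywhere on every KAM block contained in $O$.
\end{theorem}

\begin{proof}
Let $\Phi(\mathcal C\times\T^n)$ be the block and put $R=H\circ\Phi-N$. A smooth function vanishes to infinite order at each Lebesgue density point of its zero set. Indeed, its first nonzero homogeneous Taylor polynomial would otherwise vanish almost everywhere. After exhausting $\mathcal C$, up to a null set, by compact sets of density points, we may thus assume that all derivatives of $R$ vanish on $\mathcal C\times\T^n$. Subdividing, we may also assume that $\mathcal C$ lies in a ball $V$ carrying two adapted charts as in \eqref{eq:span}, and that $\Phi(\bar V\times\T^n)\subset D\subset O$ with $D\in\mathcal D$.

Choose smooth functions $\chi_j(I)$ equal to $1$ near $\mathcal C$, supported within distance $1/j$ of $\mathcal C$, and with derivatives of order $s$ bounded by $C_sj^s$. On their supports every derivative of $R$ is smaller than any power of $1/j$, up to constants. Therefore
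\[
H_j=H-(\chi_jR)\circ\Phi^{-1}\longrightarrow H\qquad\text{in }C^\infty(M).
\]
Moreover, $H_j\circ\Phi=N$ near $\mathcal C\times\T^n$.

Let $\psi\in L^2$ vanish outside $\mathcal C\times\T^n$. Lemma~\ref{lem:integrable} gives $(H_j,\xi_{\psi,Y})\in\cZ_D$. Since $\cZ_D$ is closed, $(H,\xi_{\psi,Y})\in\cZ_D$, and Lemma~\ref{lem:baire} gives $s_D(H,\xi_{\psi,Y})=0$. As $\psi$ is arbitrary, the form $\beta=\Phi^*(df\wedge dH)$ satisfies $\beta(Y,\partial_E)=0$ almost everywhere on $\mathcal C\times\T^n$.

On this set $d(H\circ\Phi)=dE$, so $\beta\wedge dE=0$ and $\beta=\alpha\wedge dE$ for some covector $\alpha$. We have shown that $\alpha$ annihilates the $\partial_{\theta_i}$ and the $\partial_{z_i}$ of both charts. By \eqref{eq:span} it annihilates $\ker dE$, so $\beta=0$.
\end{proof}

For a shell $U$, let $\cP(H)\subset U$ be its \emph{Pesin region}: the set of points at which the linearized flow on $\ker dH/\R X_H$ has no zero Lyapunov exponent.

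\begin{corollary}\label{cor:shell}
If $H\in\cR$, every Sobolev integral on a shell $U$ satisfies $df\wedge dH=0$ almost everywhere on $U\cap(\cK(H)\cup\cP(H))$.
\end{corollary}

\begin{proof}
Each torus of a block is connected and lies in a level of $H$. The part of a block inside $U$ is therefore a countable union of blocks, to which Theorem~\ref{thm:integrals} applies.

The leafwise differential $\alpha$ of $f$ is a measurable invariant covector field on $\ker dH/\R X_H$. Let $e$ be a vector in an Oseledets subspace at a typical point $x\in\cP(H)$. Then $D\phi_j e\to0$ as the integer $j$ tends to $+\infty$ or to $-\infty$. By Poincar\'e recurrence, $|\alpha(\phi_jx)|$ stays bounded along a subsequence in that direction. Hence $\alpha(x)e=\alpha(\phi_jx)D\phi_je$ must be zero, and so $\alpha(x)=0$.
\end{proof}

\section{Averaging functions on the leaves}\label{sec3}

Let $U$ be a shell of $H$. The microcanonical measures $m_E$ are the conditional probabilities of $m$ on the leaves. For a function $g$ we write, following \cite{GR},
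\[
Q^g(E)=\int_{L_E}g\,dm_E .
\]
If $g$ is smooth, so is $Q^g$ on $[a,b]$. We do not assume that $m_E$ is ergodic. What will matter instead is the number
\[
\kappa(H)=\sup\Bigl\{\int_Uf\,\bigl(g-Q^g(H)\bigr)\,dm\Bigr\}.
\]
The supremum is over the Sobolev integrals $f$ on $U$ with $\|df\wedge dH\|\le1$, and over the functions $g$ on $M$ with $\|g\|_{\Lip}:=\sup|g|+\Lip(g)\le1$.

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is upper semicontinuous in $H$, when the shell is continued with $H$. If $n\ge3$ and $H\in\cR$, then
\[
\kappa(H)\le C\,m\bigl(U\setminus(\cK(H)\cup\cP(H))\bigr)^{1/2},
\]
where $C$ is locally uniform in $H\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Subtracting $Q^f(H)$ from $f$ changes neither $df\wedge dH$ nor the integral defining $\kappa$. So we may assume $Q^f=0$, and that integral becomes $\int fg\,dm$. The Poincar\'e inequalities on the compact connected leaves, integrated in $E$, give
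\begin{equation}\label{eq:poincare}
\|f\|_{L^p(U)}\le C\|df\wedge dH\|_{L^p(U)},\qquad p=1,2,
\end{equation}
with $C$ locally uniform in $H$. The case $p=1$, Corollary~\ref{cor:shell} and the Cauchy--Schwarz inequality give the bound on $\kappa$.

Let $H_j\to H$, and let $f_j,g_j$ attain $\kappa(H_j)$ up to $1/j$, with $Q^{f_j}=0$. Extend $f_j$ by zero outside its shell. By \eqref{eq:poincare} these functions are bounded in $L^2$. Pass to a subsequence along which $g_j\to g$ locally uniformly and $f_j\rightharpoonup f$. The limit $f$ vanishes outside $\bar U$ and has $Q^f=0$. By \eqref{eq:weak}, applied on relatively compact subsets of $U$, it is a Sobolev integral with $\|df\wedge dH\|\le1$. Since $\int f_jg_j\to\int fg\le\kappa(H)$, semicontinuity follows.
\end{proof}

We require that the noise, helped by the flow, reach all directions along the leaves.

\begin{hypo}
There is a constant $\Lambda$ such that every $f\in L^2(U)$ with $X_Hf=0$ and $X_1f,\dots,X_df\in L^2(U)$ is a Sobolev integral, with
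\[
\|df\wedge dH\|^2\le\Lambda^2\sum_k\|X_kf\|^2 .
\]
\end{hypo}

It holds in each of the following cases, with $\Lambda$ locally uniform in the data.
\begin{itemize}
\item[(a)] Foliated noise: on $\bar U$ the $X_k$ are tangent to the leaves and, together with $X_H$, span their tangent spaces.
\item[(b)] Elliptic noise: the $X_k$ span $TM$ on $\bar U$.
\item[(c)] Langevin noise: $M=\R^{2n}$ or $\R^n\times\T^n$, the $X_k$ span the directions $\partial_{p_i}$ of the momenta, and $\partial_p^2H$ is invertible on $\bar U$.
\end{itemize}
The first two cases are immediate. In the third, $f=f\circ\phi_t$ shows that the derivative of $f$ along $(\phi_t)_*X_k$ has the same $L^2$ norm as $X_kf$. For small $t\ne0$, the fields $X_k$ and $(\phi_t)_*X_k$ span $TM$ on $\bar U$.

For smooth $g$, the error of averaging along the perturbed system is
\[
\delta_g(\eps,t)=\int_0^{t\wedge\eps\tau^\eps}\bigl[g(y^\eps_{s/\eps})-Q^g\bigl(H(y^\eps_{s/\eps})\bigr)\bigr]\,ds .
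\]

\begin{lemma}\label{lem:time}
Under Hypothesis (H), for every $T>0$,
\[
\limsup_{\eps\to0}\Bigl(\E\sup_{t\le T}|\delta_g(\eps,t)|^2\Bigr)^{1/2}\le C\,\|g\|_{\Lip}\,\bigl(A\,\kappa(H)^2\bigr)^{1/3}.
\]
The initial density may depend on $\eps$, provided that it is bounded by $A$. The constant $C$ depends only on $T$, $\Lambda$ and $C^2$ bounds for $K,X_1,\dots,X_d$ on a fixed neighborhood of $\bar U$.
\end{lemma}

\begin{proof}
Assume $\|g\|_{\Lip}=1$. Multiply $H$, $K$ and the $X_k$ by a compactly supported cutoff equal to $1$ near $\bar U$. This does not change the process before $\tau^\eps$. Let $P_t$ be the semigroup of $\cL_\eps=\eps^{-1}X_H+\cL$, and put $c=\sup|\cL^*1|$, where the adjoint is taken with respect to $m$. Since $X_H$ preserves $m$, we have $\cL_\eps^*1=\cL^*1$. Hence the density of $y^\eps_{t/\eps}$ is at most $Ae^{ct}$, for all $\eps$.

Put $\tilde g=1_U\,(g-Q^g(H))$ and $g_\chi=\chi(H)\tilde g$, where $\chi\in C_c^\infty(a,b)$ and $0\le\chi\le1$. The function $u(t)=\int_0^tP_sg_\chi\,ds$ is smooth, is bounded by $2t$, has support in a fixed compact set, and solves $\partial_tu=\cL_\eps u+g_\chi$. Integrating the identity $\cL_\eps(u^2)=2u\cL_\eps u+\sum(X_ku)^2$ gives
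\begin{equation}\label{eq:energy}
\frac d{dt}\|u\|^2+\sum_k\|X_ku\|^2\le c\|u\|^2+2\langle u,g_\chi\rangle .
\end{equation}
Fix $t\le T$ and define
\[
\mathcal E_\eps=e^{-ct}\|u(t)\|^2+\int_0^te^{-cs}\sum_k\|X_ku(s)\|^2ds,
\qquad f_\eps=\int_0^te^{-cs}u(s)\,ds .
\]
By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\mathcal E_\eps\le2\langle f_\eps,g_\chi\rangle,\qquad\sum_k\|X_kf_\eps\|^2\le t\,\mathcal E_\eps .
\]
In particular $\mathcal E=\limsup_{\eps\to0}\mathcal E_\eps$ is finite. Take a sequence $\eps\to0$ along which $\mathcal E_\eps\to\mathcal E$ and $f_\eps\rightharpoonup f$ in $L^2$. In the sense of distributions,
\[
X_Hf_\eps=\eps\int_0^te^{-cs}(\partial_su-\cL u-g_\chi)\,ds\longrightarrow0 .
\]
By Hypothesis (H), $f$ is a Sobolev integral on $U$ with $\|df\wedge dH\|\le\Lambda\sqrt{t\mathcal E}$. The same is then true of $\chi(H)f$. The definition of $\kappa=\kappa(H)$ yields $\mathcal E\le2\kappa\Lambda\sqrt{t\mathcal E}$, that is,
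\begin{equation}\label{eq:E}
\mathcal E\le4t\Lambda^2\kappa^2 .
\end{equation}

It\^o's formula for $u(t-s,y^\eps_{s/\eps})$ gives
\[
\int_0^tg_\chi(y^\eps_{s/\eps})\,ds=u(t,y^\eps_0)+\sum_k\int_0^t(X_ku)(t-s,y^\eps_{s/\eps})\,d\tilde B^k_s ,
\]
where $\tilde B_s=\sqrt\eps B_{s/\eps}$. By the bound on the density, the second moment of the right side is at most $Ae^{ct}\mathcal E_\eps$. The same bound shows that replacing $g_\chi$ by $\tilde g$ changes the left side by at most $t(Ae^{ct})^{1/2}\|\tilde g-g_\chi\|$ in $L^2$. Put $Z(t)=\int_0^t\tilde g(y^\eps_{s/\eps})\,ds$. Using \eqref{eq:E} and letting $\chi\uparrow1$, we find
\[
\limsup_{\eps\to0}\E Z(t)^2\le CA\kappa^2,\qquad t\le T .
\]

Finally, $\delta_g(\eps,t)=Z(t\wedge\eps\tau^\eps)$, and $Z$ is $2$-Lipschitz. Comparing $Z$ with its values at $j$ equally spaced times, we get for every $j\ge1$
\[
\limsup_{\eps\to0}\E\sup_{t\le T}Z(t)^2\le C\bigl(jA\kappa^2+j^{-2}\bigr).
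\]
If $0<A\kappa^2<1$, take $j=\lceil(A\kappa^2)^{-1/3}\rceil$. If $\kappa=0$, let $j\to\infty$. If $A\kappa^2\ge1$, use $|Z|\le2T$.
\end{proof}

\begin{remark}\label{rem:point}
For elliptic noise the process may start at any fixed point of $U$. The bound in Lemma~\ref{lem:time} is then $C\|g\|_{\Lip}\,\kappa^{2/(n+3)}$. Indeed, Nash's argument \cite{Nash} uses only the $L^1$ and $L^\infty$ bounds of the semigroup and the energy inequality, and these are uniform in $\eps$. It shows that the process killed on leaving $U$ has density at most $Cs^{-n}$ at the rescaled time $s\le1$. Applying the lemma from that time on bounds the error by $C\|g\|_{\Lip}(s+(s^{-n}\kappa^2)^{1/3})$, and it remains to optimize in $s$.
\end{remark}

\section{An averaging principle}\label{sec4}

By the \emph{nearly integrable setting} we mean the following. The manifold is $M=\R^n\times\T^n$. The Hamiltonian $H_0=H_0(I)$ has a shell $U_0$, near whose closure it is real analytic, nondegenerate in the sense of Section~\ref{sec2}, and satisfies $\det H_0''\ne0$. An analytic $H_0$ with positive definite Hessian is an example. For $H$ close to $H_0$, the shell $U$ is the continuation of $U_0$.

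We use P\"oschel's theorem \cite{Poschel} in its Hamilton--Jacobi form.

\begin{kam}
Let $H_0$ be real analytic near a closed ball $\bar V_1\subset\R^n$ on which $\nabla H_0$ is an embedding. Let $V$ be a smaller concentric ball and $\eta>0$. There are $\ell=\ell(n)$ and $c>0$ with the following property. If $0<\gamma<c$ and $H$ is smooth with $\|H-H_0\|_{C^\ell(\bar V_1\times\T^n)}\le c\gamma^2$, then there are a smooth symplectic embedding $\Phi$ of $V\times\T^n$ and a smooth function $N$ on $V$, with $\|\Phi-\mathrm{id}\|_{C^0}+\|N-H_0\|_{C^2}\le\eta$, such that $H\circ\Phi(I,\theta)=N(I)$ whenever
\begin{equation}\label{eq:dioph}
|k\cdot\nabla N(I)|\ge\gamma|k|^{-n}\qquad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
The set of $I$ violating \eqref{eq:dioph} has measure $O(\gamma)$. For fixed $\gamma$, $\Phi\to\mathrm{id}$ in $C^1$ and $N\to H_0$ in $C^2$ as $H\to H_0$.
\end{kam}

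We write $\Delta(H)=\|H-H_0\|_{C^\ell}$, the norm being taken on a fixed compact neighborhood of $\bar U_0$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $T>0$, and assume Hypothesis (H).
\begin{enumerate}
\item For every $H$ in the residual set $\cR\subset C^\infty(M)$, every shell $U$ and every smooth $g$,
\begin{equation}\label{eq:main}
\limsup_{\eps\to0}\Bigl(\E\sup_{t\le T}|\delta_g(\eps,t)|^2\Bigr)^{1/2}\le C\,\|g\|_{\Lip}\;e(H),
\end{equation}
where $e(H)=m\bigl(U\setminus(\cK(H)\cup\cP(H))\bigr)^{1/3}$.

\item In the nearly integrable setting, there are a neighborhood $\mathcal U$ of $H_0$ and an open and dense subset $\mathcal O\subset\mathcal U$ such that \eqref{eq:main} holds for all $H\in\mathcal O$ with
\[
e(H)=\Delta(H)^{1/6}.
\]
The set $\mathcal O$ does not depend on $K$ or on the $X_k$. The constant $C$ depends only on $H_0$, $U_0$, $T$, $A$, $\Lambda$ and $C^2$ bounds for these fields.

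\item In either case, suppose that the $X_k$ are tangent to the leaves. Extend $Q^{dH(K)}$ to a Lipschitz function on $\R$, and let $v$ solve
\[
\frac{dv}{dt}=Q^{dH(K)}(v),\qquad v(0)=H(y_0^\eps).
\]
Then
\[
\limsup_{\eps\to0}\Bigl(\E\sup_{t\le T\wedge\eps\tau^\eps}\bigl|H(y^\eps_{t/\eps})-v(t)\bigr|^2\Bigr)^{1/2}\le C\,e(H).
\]

\item In the nearly integrable setting, fix $K$, the $X_k$, and a bounded initial density with compact support in $U_0$. Let $H_j\in\mathcal O$ converge to $H_0$ and satisfy (H) with the same $\Lambda$. There are $\bar\eps_j>0$ such that, whenever $0<\eps_j\le\bar\eps_j$, the processes $t\mapsto H_j\bigl(y^{\eps_j}_{(t/\eps_j)\wedge\tau^{\eps_j}}\bigr)$ are tight. Until it leaves $(a,b)$, every limit in law is the one-dimensional diffusion with generator
\[
\mathcal A=Q^{\cL H_0}(E)\,\frac d{dE}+\frac12\,Q^{\sum_k(X_kH_0)^2}(E)\,\frac{d^2}{dE^2},
\]
where the averages are taken over the whole energy levels of $H_0$.
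\end{enumerate}
\end{theorem}

By part (1), averaging is exact for every $H\in\cR$ whose shell consists, up to a null set, of KAM tori and hyperbolic orbits, in any proportion. Part (2) needs no information on the dynamics between the tori. Since $\mathcal O$ is open and dense, real analytic Hamiltonians to which it applies are dense in $\mathcal U$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is the combination of Lemmas~\ref{lem:kappa} and~\ref{lem:time}.

For part (2), cover the projection of $\bar U_0$ to $\R^n$ by finitely many balls $V$ as in the KAM theorem. Take $\eta$ so small that the functions $N$ are nondegenerate and that the sets $\Phi(V\times\T^n)$ cover $\bar U$. With $\gamma=(\Delta(H)/c)^{1/2}$ we obtain
\[
m(U\setminus\cK(H))\le C\Delta(H)^{1/2}
\]
for all $H$ with $\Delta(H)>0$ in an open neighborhood $\mathcal U$ of $H_0$. By Lemma~\ref{lem:kappa}, if $C_1$ is large enough, the set
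\[
\mathcal O=\{H\in\mathcal U:\ \kappa(H)<C_1\Delta(H)^{1/4}\}
\]
contains $\cR\cap\mathcal U\cap\{\Delta>0\}$. It is therefore dense in $\mathcal U$. It is open because $\kappa$ is upper semicontinuous. Lemma~\ref{lem:time} now gives \eqref{eq:main}.

In part (3) we have $X_kH=0$. Hence, for $t\le\eps\tau^\eps$ and $g=dH(K)$,
\[
H(y^\eps_{t/\eps})=H(y^\eps_0)+\int_0^tQ^{g}\bigl(H(y^\eps_{s/\eps})\bigr)\,ds+\delta_g(\eps,t).
\]
The claim follows from Gronwall's inequality and \eqref{eq:main}. Here and below $g$ is cut off away from the shell.

For part (4), call the processes $h_j$. They have uniformly bounded drift and diffusion coefficients, because $X_{H_j}H_j=0$, so they are tight. Given $\psi\in C_c^\infty(a,b)$, put $g_j=\cL(\psi\circ H_j)$. These functions have bounded Lipschitz norms, and their averages $Q^{g_j}$ over the leaves of $H_j$ converge uniformly to $\mathcal A\psi$. The averages vanish at $a$ and $b$, so It\^o's formula shows that
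\[
\psi(h_j(t))-\psi(h_j(0))-\int_0^tQ^{g_j}(h_j(s))\,ds-\delta_{g_j}(\eps_j,t)
\]
is a martingale. It is uniformly bounded on bounded time intervals.

By part (2) and a diagonal argument, we can choose $\bar\eps_j$ so that the last term tends to zero in $L^2$, uniformly on bounded time intervals, for all $\psi$ in a countable $C^2$-dense family. Every limit therefore solves the martingale problem for $\mathcal A$ on $C_c^\infty(a,b)$. The coefficients of $\mathcal A$ are smooth, so this determines its law up to the exit from $(a,b)$; see \cite[Section 4.6]{EK}.
\end{proof}

\subsection{A detailed example}\label{sec4.1}

Consider $n\ge3$ rotors with $H_0=\frac12|p|^2$ on $\R^n\times\T^n$, and any energy interval with $0<a<b$. Attach each rotor to its own heat bath, with friction $\eps\gamma_i>0$ and temperature $\vartheta_i>0$:
\[
dq_i=\partial_{p_i}H\,dt,\qquad
dp_i=-\partial_{q_i}H\,dt-\eps\gamma_ip_i\,dt+\sqrt{2\eps\gamma_i\vartheta_i}\,dB^i_t .
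\]
Hypothesis (H) holds uniformly near $H_0$, by case (c).

\medskip
\textit{Uncoupled rotors.} For $H=H_0$ the rescaled momenta are independent Ornstein--Uhlenbeck processes. Each rotor relaxes to the temperature of its own bath.

\medskip
\textit{Generically coupled rotors.} Let $H\in\mathcal O$, and let first $\eps\to0$ and then $H\to H_0$. On the level $H_0=E$, the average of each $p_i^2$ is $2E/n$. Part (2) of the theorem shows that the time integrals of $p_i^2-p_j^2$ tend to zero on every bounded interval of rescaled time, up to the exit from the shell. The energy is thus equally shared among the rotors, whatever the temperatures of the baths. By part (4), it follows the diffusion with generator
\[
\mathcal A=\Bigl(\sum_i\gamma_i\Bigr)\Bigl[\Bigl(\bar\vartheta-\frac{2E}n\Bigr)\frac d{dE}+\frac{2\bar\vartheta E}n\,\frac{d^2}{dE^2}\Bigr],
\qquad\bar\vartheta=\frac{\sum\gamma_i\vartheta_i}{\sum\gamma_i}.
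\]
On $(0,\infty)$ this diffusion has invariant density proportional to $E^{n/2-1}e^{-E/\bar\vartheta}$. This is the Gibbs law of the energy at the single temperature $\bar\vartheta$.

\medskip
\textit{Two degrees of freedom.} When $n=2$ the tori separate the leaves, and they carry nontrivial Lipschitz integrals. This shows that the assumption $n\geq3$ cannot be dropped.

\begin{proposition}\label{prop:two}
Consider the nearly integrable setting with $n=2$, and fix $K$ and the $X_k$. There are a smooth $g$ and constants $T,A,c_0>0$ such that, for every $H$ near $H_0$, some initial density bounded by $A$ gives $\E\,\delta_g(\eps,T)\ge c_0$ for all $\eps$. For $H=H_0$ the same holds for every $n\ge2$.
\end{proposition}

\begin{proof}
Apply the KAM theorem, with $\gamma$ small and fixed, on a small ball of actions inside the shell. We may assume that $|\omega_2|\ge c_1>0$ there, where $\omega=\nabla N$, and that $N$ and $\rho=\omega_1/\omega_2$ are coordinates. Let $\Sigma$ be the set of $r$ such that $c_1|k_1r+k_2|\ge\gamma|k|^{-2}$ for all $k\ne0$. It meets a given interval in positive measure when $\gamma$ is small. So there is a nonzero Lipschitz function $\psi\ge0$, with small support, whose derivative vanishes almost everywhere off $\Sigma$.

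With a suitable smooth cutoff $\chi\ge0$, the function $f=\chi(H)\psi(\rho(I))$ has compact support in the chart $\Phi$ and in $U$. It satisfies $X_Hf=0$, since $\partial_\theta(H\circ\Phi)=0$ where $\rho\in\Sigma$. Normalize $f$ to be a probability density. As $H\to H_0$, it converges uniformly, with bounded Lipschitz norm, to a density which is not a function of $H_0$. Hence there is $g\in C_c^\infty(U_0)$ such that $\tilde g=1_U(g-Q^g(H))$ satisfies $\langle\tilde g,f\rangle\ge c_2>0$ for all $H$ near $H_0$. For $H=H_0$ and any $n\ge2$, take instead for $f$ a smooth bump function of $I$ with small support.

Use $f$ as initial density, and keep the notation of the proof of Lemma~\ref{lem:time}. Since $X_Hf=0$, an integration by parts gives
\[
\Bigl|\frac d{dt}\langle P_t\tilde g,f\rangle\Bigr|=|\langle\cL P_t\tilde g,f\rangle|\le C\Bigl(\|P_t\tilde g\|+\sum_k\|X_kP_t\tilde g\|\Bigr).
\]
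By \eqref{eq:energy} without the source term, the right side is bounded in $L^2(0,1)$ uniformly in $\eps$. Therefore $\E\,\tilde g(y^\eps_{t/\eps})\ge c_2-C\sqrt t$ for $t\le1$. Also $\mathbb P(\eps\tau^\eps\le t)\le Ct$, because the energy has bounded drift and diffusion coefficients and starts away from $a$ and $b$. Thus $\E\,\delta_g(\eps,T)\ge c_2T-CT^{3/2}$, which is positive for small $T$.
\end{proof}

\end{document}
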